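# Functoriality of the local Langlands correspondence from one commutation relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solleveld proved that the enhanced local Langlands correspondence is functorial for homomorphisms with commutative kernel and cokernel in three cases: principal series of split groups, unipotent representations, and inner twists of $GL_n$, $SL_n$, $PGL_n$. We give a short proof. In each case the packets of both groups lie in one vector space, on which the component group commutes with the reductive group up to characters. This relation gives both the multiplicities and the action of the adjoint group.

## 1. The theorem

Let $F$ be a local field. Let $\eta:\tilde G\to G$ be a homomorphism of connected reductive $F$-groups such that $\ker d\eta$ is central and $\operatorname{coker}\eta$ is commutative. Then $\eta$ identifies the adjoint groups, and its dual identifies the groups $\hat G:=G^\vee_{\rm sc}$. Put $Z=Z(\hat G)$. As in [S], each group comes with a character $\zeta$ of $Z$ extending its Kottwitz invariant, and $\eta$ is assumed to match these characters. For non-archimedean $F$, the geometric Frobenius $\mathrm{Fr}$ corresponds to a fixed uniformizer $\varpi$.

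Let $\phi$ be an L-parameter of $G$ and $\tilde\phi={}^L\eta\circ\phi$. Let $S^{\rm sc}_\phi$ be the component group of the group of $h\in\hat G$ that centralize $\phi$ modulo the centre. Each such $h$ gives a cocycle
$$c_h(w)=h\cdot\mathrm{Ad}\,\phi(w)(h^{-1})\in Z,\qquad w\in W_F .$$
The group $S_\phi$ consists of the $h$ for which $c_h$ becomes trivial in $H^1(W_F,Z(G^\vee))$. Thus $S_\phi\subset S_{\tilde\phi}\subset S^{\rm sc}_\phi$. We view $c_h$ as a character of $G_{\rm ad}(F)$, and put $\tau(g)(h)=c_h(g)$.

We consider three classes of representations $\pi(\phi,\rho)$, where $\rho\in\operatorname{Irr}S_\phi$.

* **(a)** Principal series of split groups over non-archimedean $F$, with the correspondence of [ABPS1] and its restrictions on the residual characteristic.
* **(b)** Unipotent representations of groups that split over an unramified extension, with the correspondence of [L95, L02, FOS, S1].
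* **(c)** All irreducible representations of inner twists of $GL_n$, $SL_n$, $PGL_n$, with the correspondence of [HS, ABPS2].

We put $\pi(\phi,\rho)=0$ if $\rho$ is irrelevant or outside the class. In each class we specify *distinguished* homomorphisms; in (a) they are those that preserve pinnings. Every $\eta$ has the form $\mathrm{Ad}(g)\circ\eta_0$ with $\eta_0$ distinguished and $g\in G_{\rm ad}(F)$.

**Theorem** ([S, Theorem 3]). *In each class, the choices in the construction of the correspondence can be made, once for each group, so that for all $\eta=\mathrm{Ad}(g)\circ\eta_0$ and all $(\phi,\rho)$,*
$$\eta^*\pi(\phi,\rho)\cong\bigoplus_{\tilde\rho\in\operatorname{Irr}S_{\tilde\phi}}\operatorname{Hom}_{S_\phi}\big(\rho,\tilde\rho\otimes\tau(g)\big)\otimes\pi(\tilde\phi,\tilde\rho).$$

The restriction of $\tilde\rho\otimes\tau(g)$ to $S_\phi$ is the representation ${}^S\eta^*\tilde\rho$ of [S]. Three conventions need comment.

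1. The correspondences are not canonical, so the theorem has to concern coherent choices. For example, composing the correspondence for $SL_4/\mu_2$ alone with some $\mathrm{Ad}(g)$ breaks the formula. We specify our choices.
2. In (b) we use the distinguished isomorphisms of [FOS], to which [S, §7.2] appeals. They agree with those of [S, Proposition 3.4(c)] for quasi-split groups with $\zeta=1$. Remark 7 shows that the latter cannot be used in general.
3. For a non-archimedean quaternion algebra $D$, [S, §8.2] treats $SL_m(D)$ and $SL_m(D^{\rm op})$ as different inner twists, exchanged by the isomorphisms that reverse the Dynkin diagram. We do the same in (c).

**Previous work.** The only proof of the whole theorem that I know is Solleveld's [S]. Reeder [Re] treated isogenies of Iwahori–Hecke algebras, and [ABPS1, §17] treats distinguished maps in (a). Fujii [Fu] treats supercuspidal unipotent representations of rigid inner twists.

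**What is new.** The proof in [S] factors $\eta$ into four kinds of maps. It follows them through twisted Hecke algebras of L-parameters, their analytic completions, and intermediate Morita equivalent algebras. We replace all this by Proposition 1 and by one observation: pulling back a representation induces its Hecke module from one finite R-group to another (Lemmas 4 and 5). The action of $G_{\rm ad}(F)$ is then a formal consequence.

We cite the constructions of the correspondences, recalled below, and standard structure theory. We use no result of [S], of [ABPS1, §17] or of [Fu]. The idea of letting component groups act by twisted intertwiners comes from Gelbart–Knapp [GK], Hiraga–Saito [HS] and Reeder [Re].

## 2. The formal argument

A *twisted action* of a subgroup of $S^{\rm sc}_\phi$ on a representation $V$ of $G(F)$ is a linear action such that
$$h\,g=c_h(g)\,g\,h\qquad(g\in G(F)).\tag{1}$$
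Write $\operatorname{hd}$ for the largest semisimple quotient. A *model* for $(\eta,\phi)$ is a representation $V$ of $G(F)$, of finite length and with a central character, with a twisted action of $S_{\tilde\phi}$ such that for all irreducible $\rho$ and $\tilde\rho$
$$\pi(\phi,\rho)=\operatorname{hd}\operatorname{Hom}_{S_\phi}(\rho,V),\qquad \pi(\tilde\phi,\tilde\rho)=\operatorname{hd}\operatorname{Hom}_{S_{\tilde\phi}}(\tilde\rho,\eta^*V).\tag{2}$$
For archimedean $F$ we require $V$ to be irreducible.

**Proposition 1.** *If every distinguished $\eta$ has a model for every $\phi$, then the Theorem holds.*

*Proof.* We first remove "hd" from (2). Pullback preserves semisimplicity and finite length [Si, T]. Conversely, let $V'$ be a quotient of $V$ with $\eta^*V'$ semisimple. The compact group $G(F)/Z(G)(F)\eta(\tilde G(F))$ acts smoothly on the finite-dimensional space $\operatorname{End}(\eta^*V')$. Averaging projections shows that $V'$ is semisimple.

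The radical of $\eta^*V$ is $G(F)$-stable, so $V$ and $\eta^*V$ have the same head $\Pi$. The twisted action descends to $\Pi$, and (2) holds for $\Pi$ without "hd". Thus
$$\eta^*\Pi=\bigoplus_{\tilde\rho}\tilde\rho\otimes\pi(\tilde\phi,\tilde\rho).$$
Applying $\operatorname{Hom}_{S_\phi}(\rho,-)$ proves the Theorem for distinguished $\eta$.

Now let $g\in G_{\rm ad}(F)$. Choose a distinguished map $G\to G'$ such that $\phi$ lifts to $G'$ and $G'(F)\to G_{\rm ad}(F)$ is onto:

* In (a), take $G'=(G\times T)/Z(G)$, with $T$ a split maximal torus. Characters of $T(F)$ extend, so $\phi$ lifts.
* In (b), take $G'=G_{\rm ad}\times G/G_{\rm der}$ and lift $\phi(\mathrm{Fr})$.
* In (c), take $G'=GL_m(D)$ if $G=SL_m(D)$, and $G'=G$ otherwise.

Let $\Pi$ be the head of a model for $G\to G'$, and let $g'\in G'(F)$ lift $g$. By (1), the map $f\mapsto g'^{-1}\circ f$ is an isomorphism
$$\mathrm{Ad}(g)^*\operatorname{Hom}_{S_\phi}(\rho,\Pi)\longrightarrow\operatorname{Hom}_{S_\phi}(\rho\otimes\tau(g)^{-1},\Pi).$$
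So $\mathrm{Ad}(g)^*\pi(\phi,\rho)=\pi(\phi,\rho\otimes\tau(g)^{-1})$. Apply $\eta_0^*$. ∎

It remains to find the models.

## 3. Inner twists of $GL_n$, $SL_n$ and $PGL_n$

Here the models are built into the definition. Let $D$ be a central division algebra, and let $\pi$ be the representation of $GL_m(D)$ with parameter $\phi$. The construction of [HS, ABPS2] chooses a twisted action of $S^{\rm sc}_\phi$ on $\pi$, with $Z$ acting by $\zeta$, and uses the same operators for all twists of $\pi$ by characters. It attaches $\operatorname{Hom}_{S^{\rm sc}_\phi}(\rho,\pi)$ to the enhancement $\rho$ for $SL_m(D)$. For $GL_m(D)$ and $PGL_m(D)$, the group $S_\phi$ is the image of $Z$.

The distinguished maps are the composites of three kinds of map.

**The maps $SL_m(D)\to GL_m(D)\to PGL_m(D)$.** By definition, $\pi$ is a model.

**The maps $x\mapsto\mathrm{Nrd}(x)^kx$.** Pullback twists $\pi$ by the $k$th power of its central character, and twists $\phi$ by $(\det\phi)^k$. Again $\pi$ is a model.

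**The inverse transpose** $\iota:GL_m(D^{\rm op})\to GL_m(D)$, conjugated by the antidiagonal matrix with alternating signs, and the maps it induces on $SL$ and $PGL$. Its dual is $h\mapsto{}^th^{-1}$, up to conjugacy.

The representation $\iota^*\pi$ has parameter $\phi^\vee$. For $D=F$ this is the Gelfand–Kazhdan isomorphism $\iota^*\pi\cong\pi^\vee$, combined with compatibility with contragredients. For general $D$ the correspondence is defined from the split case by the Jacquet–Langlands character identities and by Langlands quotients, and $\iota$ preserves both.

So $\pi$ is a model for $\iota$, provided that ${}^th^{-1}$ acts on $\iota^*\pi$ as $h$ acts on $\pi$. We choose the actions accordingly.

* If $D=F$, the standard module $I$ of $\pi$ has a unique line of Whittaker functionals. Let $h$ act through the isomorphism $I\to c_h\otimes I$ that fixes these functionals. The map $\iota$ preserves the pinning, hence the Whittaker datum and this rule.
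* If $D\ne F$ is non-archimedean, choose the actions for one of $D$, $D^{\rm op}$ and transport them to the other.
* If $D=\mathbb H$, identified with its opposite, then $\phi$ is a sum of $m$ irreducible planes. The group $S^{\rm sc}_\phi$ is generated by $Z$ and the element $j_\phi$ that is $i$ on the positive and $-i$ on the negative weight spaces of the circle in $W_{\mathbb R}$. Let $j_\phi$ act by a fixed square root of $\zeta(-1)$. As in [S], this selects the relevant enhancement. The rule is preserved because ${}^tj_\phi^{-1}=j_{\phi^\vee}$.

This proves (c).

## 4. Principal series

### 4.1. The construction

Let $G$ be split and pinned, with Borel subgroup $TU$ and Weyl group $W$. Put $K=G(\mathfrak o)$, $T_0=T(\mathfrak o)$ and $X=X_*(T)$. For a character $\chi$ of $T_0$, let $\Phi_\chi$ be the set of roots with $\chi\circ\alpha^\vee=1$. Its stabilizer is $W_\chi=W(\Phi_\chi)\rtimes R$, where $R$ preserves $\Phi_\chi^+$.

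Roche [Ro, §§3, 6–9] defines a subgroup $J_\chi\subset K$ with an Iwahori factorization. It is generated by $T_0$ and by subgroups of the root groups, whose levels depend only on the sign of $\alpha$ and the conductor of $\chi\circ\alpha^\vee$. The character $\chi$ extends trivially across these subgroups; let $e=e_\chi$ be its idempotent. Roche proves the following.

* The functor $V\mapsto eV$ is an equivalence from the Bernstein block of $\chi$ to modules over $\mathcal H=e\mathcal H(G)e$.
* The space $eV$ maps isomorphically onto the $\chi$-part of the normalized Jacquet module $V_U$. In this way $T(F)$ acts on $eV$.
* We have $\mathcal H=\mathcal H^\circ\rtimes R$, where $\mathcal H^\circ$ is the affine Hecke algebra of $X\rtimes W(\Phi_\chi)$ with parameter $q$. The Bernstein element $\theta_x$ acts as $x(\varpi)$. The elements $T_w\in\mathbb C^\times e\dot we$, for $w\in W_\chi$, form a basis of $e\mathcal H(K)e$.

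Let $\phi(W_F)\subset T^\vee$, with $\phi|_{I_F}$ corresponding to $\chi$. The group $H=Z_{G^\vee}(\phi(I_F))$ has component group $R$. Let $E$ be the homology of the variety of Borel subgroups of $H^\circ$ that contain $\phi(\mathrm{Fr},\operatorname{diag}(q^{1/2},q^{-1/2}))$ and $\phi\big(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\big)$.

This is an $\mathcal H^\circ$-module [KL, Re]. The element $\theta_x$ acts through the line bundle of $x$, and the operators $T_w$ depend only on $\phi$ modulo the centre. An element $h\in S_\phi$ has a class $r(h)\in R$ and acts on $E$ by conjugation, written $h_*$. It acts on $\operatorname{Ind}_{\mathcal H^\circ}^{\mathcal H}E=\mathbb C[R]\otimes E$ by
$$h(w\otimes m)=w\,r(h)^{-1}\otimes h_*m.\tag{3}$$
The correspondence of [ABPS1] is
$$e\,\pi(\phi,\rho)=\operatorname{hd}\operatorname{Hom}_{S_\phi}(\rho,\mathbb C[R]\otimes E).$$

Two things are left to choose: the representative $\chi$ of the block, and a rescaling of the $T_r$, $r\in R$, by a character of $R$. We fix the rescaling by genericity, in the spirit of [S2], using the Whittaker datum given by the pinning and a fixed additive character.

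For $\kappa\in\operatorname{Irr}R$, define $I_\kappa$ by $eI_\kappa=\operatorname{Ind}_{\mathbb C[X]\rtimes R}^{\mathcal H}(1\otimes\kappa)$. Then $\bigoplus_\kappa I_\kappa^{\dim\kappa}$ is a full principal series representation, so it has a unique line of Whittaker functionals (Rodier). Hence exactly one $I_\kappa$ is generic, and this $\kappa$ is a character. *We rescale so that $I_1$ is generic.*

### 4.2. Changing the representative

**Lemma 2.** *Let $s=s_\alpha$ be a simple reflection with $\alpha\notin\Phi_\chi$. Then $k=e_{s\chi}\dot se_\chi:e_\chi V\to e_{s\chi}V$ is bijective, and $kt=s(t)k$ for $t\in T(F)$.*

*Proof.* If $s\chi=\chi$, then $s\in R$ and $k$ is a nonzero multiple of $T_s$.

Otherwise let $MN$ be the standard parabolic subgroup attached to $\alpha$. The groups $\dot sJ_\chi\dot s^{-1}$ and $J_{s\chi}$ have the same intersections with $N$ and with its opposite. By the Iwahori factorization, $k$ therefore induces on $V_N$ the analogous operator for $M$. So we may assume $G=M$.

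Now $\mathcal H=\mathbb C[X]$ and $e\mathcal H(K)e=\mathbb Ce$. We have $k\ne0$, because the characters of the two groups agree on their intersection. So $k^*k$ and $kk^*$ are nonzero scalars. Conjugation by $k$ is then an automorphism of $\mathbb C[X]$. It equals $s$, because each irreducible representation in the block has a Jacquet module of the form $\mu\oplus s\mu$. ∎

Suppose that $w\Phi_\chi^+$ consists of positive roots. Composing along a reduced expression gives a bijection $k_w:e_\chi V\to e_{w\chi}V$, supported in $K$, with $k_wt=w(t)k_w$.

The algebra $\mathbb C[X]$ is its own centralizer in $\mathcal H$ and meets $e\mathcal H(K)e$ in the scalars. Hence $k_{w^{-1}}k_w$ is a scalar, and $k_r\in\mathbb C^\times T_r$ for $r\in R$.

**Lemma 3.** *The correspondence does not depend on the representative $\chi$.*

*Proof.* Any other representative is $w\chi$ with $w$ as above. Identify the two presentations, and the two geometric modules, by $w$. Conjugation by $k_w$ becomes an automorphism $\beta$ of $\mathcal H$ that fixes $\mathbb C[X]$ pointwise and preserves $e\mathcal H(K)e$. We show that $\beta=1$.

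Let $s=s_\alpha$ be simple in $W(\Phi_\chi)$, and put $y=(q-1)/(1-\theta_{-\alpha^\vee})$. The solutions $d$ of $d\theta_x=\theta_{sx}d$ for all $x$ are the $\mathbb C(X)$-multiples of $T_s-y$. One solution is $\beta(T_s)-T_s$. It has constant coefficients while $y$ is not constant, so it vanishes.

Similarly $\beta(T_r)=\lambda(r)T_r$ for a character $\lambda$ of $R$. Since $I_1$ is generic for both presentations, $\lambda=1$. ∎

### 4.3. The model

Let $\eta$ preserve pinnings, and use the representative $\tilde\chi=\chi\circ\eta$ for $\tilde G$. Then $\Phi_{\tilde\chi}=\Phi_\chi$ and $R\subset\tilde R$. Pullback commutes with parabolic induction, so it sends the block of $\chi$ to that of $\tilde\chi$.

**Lemma 4.** *For $V$ in the block of $\chi$,*
$$\tilde eV=\bigoplus_{r\in\tilde R/R}\tilde T_r\,eV .$$
*On $eV$ we have $\tilde\theta_x=\theta_{\eta(x)}$, and $\tilde T_w=T_w$ for $w\in W_\chi$. On $\tilde eV$ we have $\tilde T_r\,t=r(t)\tilde T_r$ for $r\in\tilde R$ and $t\in T(F)$.*

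*Proof.* For every $\chi'$ with $\chi'\circ\eta=\tilde\chi$ we have $J_{\chi'}=T_0\,\eta(\tilde J_{\tilde\chi})$. So the $T_0$-eigenspaces in $\tilde eV$ are the spaces $e_{\chi'}V$. Only $W$-conjugates of $\chi$ occur, that is, the characters $r\chi$ with $r\in\tilde R/R$. The invertible operator $\tilde T_r\in\mathbb C^\times\tilde e\dot r\tilde e$ permutes the eigenspaces by $r$. This gives the decomposition.

The claim about $\tilde\theta_x$ is clear on Jacquet modules. On each eigenspace $\tilde k_r$ restricts to $k_r$, which gives the last claim.

For $w\in W_\chi$, the operator $\tilde e\dot w\tilde e$ restricts to $e\dot we$. So $\tilde T_w=\lambda(w)T_w$ on $eV$, with $\lambda(w)$ independent of $V$. The quadratic relations give $\lambda=1$ on $W(\Phi_\chi)$, and $\lambda$ is a character on $R$. By the decomposition, $\eta^*I_1$ is the sum of the $\tilde I_\kappa$ over the constituents $\kappa$ of $\operatorname{Ind}_R^{\tilde R}\lambda$. It is generic, so $\kappa=1$ occurs. Hence $\lambda=1$. ∎

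Define $V$ by $eV=\mathbb C[R]\otimes E$. It has a central character, since central cocharacters act on $E$ by scalars. The parameters $\phi$ and $\tilde\phi$ give the same variety and the same operators on its homology. So Lemma 4 gives
$$\tilde eV=\mathbb C[\tilde R]\otimes E,$$
which is the module defining the correspondence for $\tilde\phi$. Formula (3) therefore gives an action of $S_{\tilde\phi}$ on $\eta^*V$ that extends the action of $S_\phi$, and (2) holds.

We check (1). Conjugation by $h\in S_{\tilde\phi}$ carries $\phi$ to $c_h\phi$, and this twist multiplies the action of $T(F)$ on $E$ by $c_h$. So on $E$,
$$h_*\,t=c_h(t)\,r(h)(t)\,h_* .$$
With (3) and the last claim of Lemma 4, this gives $ht=c_h(t)th$ on $\tilde eV$. The endomorphisms $t^{-1}ht$ and $c_h(t)h$ of $\eta^*V$ thus agree on $\tilde eV$, hence everywhere. Since $G(F)=T(F)\eta(\tilde G(F))$, relation (1) follows. This proves (a).

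No term of the formula is lost to the convention $\pi=0$. The $\tilde\rho$ containing a given $\rho$ are twists of one another by characters of $S_{\tilde\phi}/S_\phi$. These characters are the $\tau(t)$ with $t\in T(F)$, and by (1) the element $t$ permutes the isotypic components accordingly.

## 5. Unipotent representations

### 5.1. Markings

Fix a Frobenius-stable alcove $\mathbf a$ in the building of $G_{\rm ad}$ over $F_{\rm nr}$, and a special vertex $o$ of it, not necessarily rational. The arithmetic Frobenius acts on the affine diagram as $\omega\vartheta$, where $\vartheta$ fixes $o$ and $\omega\in\Omega=X^*(Z)$. We choose $o$ so that $\omega=\zeta$. A homomorphism is *distinguished* if it preserves $\mathbf a$ and $o$.

The stabilizer of $\mathbf a$ in $G_{\rm ad}(F)$ acts on it through $A=\Omega^\vartheta$. Consequently every $\eta$ that matches the characters $\zeta$ is distinguished up to $G_{\rm ad}(F)$.

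The correspondence commutes with twists by weakly unramified characters [S1, Theorem 1(b)]. Since $G^\vee$ is generated by its centre and the image of $\hat G$, we may twist and assume that *$\phi$ comes from $G_{\rm ad}$*.

### 5.2. The construction

**Types** [L95, §1], [S1, §3]. A *type* is a rational face $\mathfrak f$ of $\mathbf a$ with a cuspidal unipotent representation $\sigma$ of its parahoric subgroup $P_{\mathfrak f}$. The set of types depends only on $G_{\rm ad}$, and the stabilizer of $\mathfrak f$ fixes $\sigma$.

The unipotent category is a direct sum over the $G(F)$-classes of types. The functor $V\mapsto V^\sigma=\operatorname{Hom}_{P_{\mathfrak f}}(\sigma,V)$ identifies each summand with modules over
$$\mathcal H_G=\mathcal H_{\rm aff}\rtimes\big(N_{G(F)}(P_{\mathfrak f})/P_{\mathfrak f}\big).$$
Here $\mathcal H_{\rm aff}$ is an Iwahori–Hecke algebra with parameters $>1$, depending only on $G_{\rm ad}$. The second factor acts through an extension of $\sigma$ to the normalizer, which we choose for $G_{\rm ad}$ and pull back.

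A *flag* is a type together with a vertex of $\mathfrak f$ that is special for $\mathcal H_{\rm aff}$ (in type $\tilde C$, one giving labels $\lambda\ge\lambda^*$). It determines a Bernstein presentation $\mathcal H_G=\mathbb C[X_G]\otimes\mathcal H(W)$. The characters of the finitely generated abelian group $X_G$ are the supercuspidal representations, containing $\sigma$, of the Levi subgroup attached to $\mathfrak f$.

**Localization** [L89, §§8–9]. For a unitary character $t$ of $X_G$, let $V^\sigma_t$ be the sum of the generalized weight spaces whose weights have unitary part $t$. Let $\Phi_t$ be the set of roots whose $c$-function has a pole at $t$, and write $W_t=W(\Phi_t)\rtimes R_t$.

The functor $V^\sigma\mapsto V^\sigma_t$ is an equivalence from finite-dimensional modules with unitary parts in $Wt$ to finite-dimensional modules with real weights over an extended graded Hecke algebra $\mathbb H_t\rtimes R_t$. The polynomial part acts by logarithms of elements of $X_G$, and $W(\Phi_t)$ acts by formulas involving only $\mathcal H_{\rm aff}$.

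Whenever $w\Phi_t^+$ is positive, the normalized intertwiner $\iota_w:V^\sigma_t\to V^\sigma_{wt}$ is a $w$-semilinear bijection. These intertwiners are multiplicative in $w$, involve only $\mathcal H_{\rm aff}$, and give the action of $R_t$.

**Geometry** [L88], [AMS2, §§3–4]. Let $b$ be the compact part of $\phi(\mathrm{Fr})$. Put $H=\{h\in\hat G:hbh^{-1}\in Zb\}$; then $H^\circ=Z_{\hat G}(b)$. A *cuspidal datum* $\mathfrak c=(b,M,\mathcal E)$ consists of a Levi subgroup $M\subset H^\circ$ and a cuspidal local system $\mathcal E$ on a unipotent class of $M$, on which $Z\cap M$ acts by $\zeta$. We take these up to $H^\circ$-conjugacy.

Lusztig attaches to $\mathfrak c$ a graded Hecke algebra $\mathbb H$, and to $\phi$ an $\mathbb H$-module $E$. It is the homology of a variety of parabolic subgroups with coefficients derived from $\mathcal E$. As in [AMS3], we twist it by the Iwahori–Matsumoto involution.

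Let $N\subset H$ be the stabilizer of $M$, of $\mathcal E$, and of a parabolic subgroup of $H^\circ$ with Levi factor $M$. Let $r$ denote its action on $\operatorname{Lie}Z(M)$. An *extension* $\mathcal E^+$ is an $N$-equivariant structure on $\mathcal E$ with $Z$ acting by $\zeta$. The stabilizer $S_{\mathfrak c}$ of $\mathfrak c$ in $S^{\rm sc}_\phi$ is represented in $H^\circ N$. So an extension makes $h\in S_{\mathfrak c}$ act on $E$ by an $r(h)$-semilinear operator $h_*$.

So far nothing on this side depends on $G$ beyond $G_{\rm ad}$. Let $N_G\subset N$ be the subgroup on which $c_h$ is trivial on $G(F)$, and put $R_G=r(N_G)$. Note that $R_{G_{\rm ad}}=1$. The standard $\mathbb H\rtimes R_G$-module attached to $\rho$ is
$$\operatorname{Hom}_{S_\phi\cap S_{\mathfrak c}}\big(\rho,\mathbb C[R_G]\otimes E\big),\tag{4}$$
with the action (3).

This is the standard module of [AMS2, §4] in different notation. The restriction of $\mathcal E^+$ to $N_G\cap\ker r$ induces the cuspidal quasi-support used there. Its restriction to $N_G$ identifies the twisted group algebra used there with $\mathbb C[R_G]$. The homology there is a sum of modules $\mathbb C[R_G]\otimes E$ over conjugates of $\mathfrak c$, and Frobenius reciprocity gives (4).

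**Matching.** The supercuspidal correspondence for Levi subgroups of $G_{\rm ad}$ attaches to $\mathfrak c$ an $A$-orbit of types and a unitary character $t$ of $X_{G_{\rm ad}}$. It is compatible with isomorphisms and with weakly unramified twists [FOS, Theorem 2]. In particular
$$r(h)\,t=c_h\,t\qquad(h\in N).\tag{5}$$
Let $t_G$ be the pullback of $t$ to $X_G$. The construction identifies $\mathbb H_{t_G}\rtimes R_{t_G}$ with $\mathbb H\rtimes R_G$, up to central polynomial variables that act by zero [S1, §4], [AMS3, §3].

It remains to choose which extension goes with which flag. A *normalization* assigns to each $\mathfrak c$ an $A$-orbit of flags over its types, and a map $\nu$ from these flags to extensions, such that
$$\nu(a\mathfrak x)=\nu(\mathfrak x)\otimes\tau(a)\qquad(a\in A).\tag{6}$$
We require it to be invariant under conjugating $\mathfrak c$ and under multiplying $b$ by $Z$.

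For each $G$, a normalization makes both of the choices left in the construction. On $N_G\cap\ker r$, it matches the constituents of the pullback of $t$ equivariantly with the enhancements over $\mathcal E$; this is how [FOS] passes from adjoint groups to general ones. On $N_G$, it trivializes the twisted group algebra.

Now fix one flag in each $G(F)$-class of types. For relevant $\rho$, the module (4) is nonzero for exactly one $S_\phi$-orbit of data and one class of types. By definition, $\pi(\phi,\rho)$ is the head of the representation with this localized module.

### 5.3. The model

Fix any normalization.

**Lemma 5.** *There is a representation $V_{\mathfrak c}$ of $G_{\rm ad}(F)$, with a twisted action of $S_{\mathfrak c}$, such that for every $G$ with this adjoint group and every flag in the chosen orbit,*
$$(V_{\mathfrak c}|_{G(F)})^\sigma_{t_G}=\mathbb C[R_G]\otimes E,$$
*with $S_\phi\cap S_{\mathfrak c}$ acting by* (3).

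*Proof.* Fix a flag $\mathfrak x$, and define $V=V_{\mathfrak c}$ by $V^\sigma_t=E$. For $h\in S_{\mathfrak c}$, relation (5) shows that
$$\iota_{r(h)}^{-1}h_*:V^\sigma_t\longrightarrow V^\sigma_{c_h^{-1}t}=(c_h\otimes V)^\sigma_t$$
is an $\mathbb H$-isomorphism. It comes from a unique isomorphism $h:V\to c_h\otimes V$, that is, from an operator satisfying (1). Twisting does not affect $\mathcal H_{\rm aff}$, so $h$ commutes with the intertwiners:
$$h(\iota_wm)=\iota_{w\,r(h)^{-1}}\,h_*m\qquad(m\in E,\ w\in r(N)).\tag{7}$$
In particular these operators form an action.

Pullback to $G$ does not change the space $V^\sigma$. Indeed, the image of the parahoric subgroup of $G$ is normal in that of $G_{\rm ad}$. The quotient is abelian, and its characters $\xi$ extend to $G_{\rm ad}(F)$. So
$$(V|_{G(F)})^\sigma=\bigoplus_\xi(\xi^{-1}\otimes V)^\sigma .$$
Only $\xi=1$ contributes, since a twist of a unipotent representation is unipotent only when the character is weakly unramified.

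The algebra $\mathcal H_G$ acts on this space through its natural map to $\mathcal H_{G_{\rm ad}}$. Each standard generator is supported on one double coset, so it acts as a multiple of the corresponding generator. The multiple is $1$ by the quadratic relations and by our choice of the extension of $\sigma$.

The unitary parts of the weights of $V^\sigma$ lie in $Wt$. Since $W_{t_G}=W_t\rtimes R_G$, those that restrict to $t_G$ are the distinct characters $wt$ with $w\in R_G$. Therefore
$$(V|_{G(F)})^\sigma_{t_G}=\bigoplus_{w\in R_G}V^\sigma_{wt}=\bigoplus_{w\in R_G}\iota_wE,$$
and (7) is the action (3).

Finally, a representative of $a\in A$ that stabilizes $\mathbf a$ carries the Hecke module of $V$ at $\mathfrak x$ to that at $a\mathfrak x$. By (1), this multiplies the action of $h$ by $\tau(a)(h)$. By (6), the result holds for $a\mathfrak x$ as well. ∎

Put
$$V=\bigoplus_{\mathfrak c}\operatorname{Ind}_{S_{\mathfrak c}}^{S^{\rm sc}_\phi}V_{\mathfrak c},$$
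summed over the $S^{\rm sc}_\phi$-orbits of data. Let $G_{\rm ad}(F)$ act by $g(h\otimes v)=c_h(g)^{-1}h\otimes gv$, so that (1) holds. The summand $h\otimes V_{\mathfrak c}$ is $V_{h\mathfrak c}$, because the construction is invariant under conjugation and twisting.

By Frobenius reciprocity and Lemma 5, the localized modules of $\operatorname{Hom}_{S_\phi}(\rho,V|_{G(F)})$ are exactly the modules (4). Hence its head is $\pi(\phi,\rho)$. This holds for all $G$ with the given adjoint group at once. So *$V|_{G(F)}$ is a model for every distinguished $\eta$ that preserves the normalizations.*

### 5.4. Invariant normalizations

The following proposition completes the proof of (b). For supercuspidal representations, related case checks appear in [FOS] and [Fu].

**Proposition 6.** *There are normalizations preserved by all distinguished isomorphisms of adjoint groups.*

*Proof.* **Step 1: one parameter for each family.** As in [L95, L02], the conjugacy classes of elements $b$ are the points of a closed alcove. The group $Z$ acts on it by symmetries, and the walls through $b$ are the simple roots of $H^\circ$. Take $M$ and its parabolic subgroup to be standard, attached to a face whose closure contains $b$.

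The group $N$ acts through symmetries preserving this face. So it lies in the corresponding group $N_0$ for the barycentre $b_0$ of the face. It therefore suffices to define $\nu$ at $b_0$ and restrict.

Call a $Z$-orbit of pairs (face, $\mathcal E$) a *family*; families correspond to $A$-orbits of types. Let $\phi_0$ be the parameter of $G_{\rm sc}$ given by $b_0$ and the unipotent class of $\mathcal E$. Let $\mathcal Q$ be the set of extensions at $b_0$, viewed by induction as enhancements of $\phi_0$.

The group $N_0/MZ$ embeds in the dual of $A$. Hence $A$ acts transitively on $\mathcal Q$, and $\mathcal Q$ is nonempty if $N_0/MZ$ is cyclic. An element $a\in A$ that fixes a flag is a $W$-fixed element of $X_{G_{\rm ad}}$, so (5) gives $\tau(a)=1$ on $N_0$. Thus any flag and any element of $\mathcal Q$ determine a map $\nu$ satisfying (6).

**Step 2: reduction to inner forms of simple groups.** Consider all isomorphisms of affine diagrams that respect Frobenius. They act on flags. Write such an isomorphism as $\beta\gamma$, with $\beta\in\Omega$ and $\gamma$ preserving $o$. On enhanced parameters of $G_{\rm sc}$, let $\gamma$ act by transport, and let $\beta$ act by tensoring with $h\mapsto\beta(c_h(\mathrm{Fr}))$. This changes the central character by $\beta-\vartheta\beta$, so it respects relevance. On $A$ it is the action by $\tau$.

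The Frobenius $\omega\vartheta$ acts trivially on flags. It also acts trivially on parameters. Indeed, $\vartheta(\phi,\rho)$ is conjugate to $(\phi,\rho\circ\mathrm{Ad}\,\phi(\mathrm{Fr}))$, and $\mathrm{Ad}\,\phi(\mathrm{Fr})h=c_h(\mathrm{Fr})^{-1}h$. So $\vartheta$ acts as $\omega^{-1}$.

For one family in each isomorphism class, we find a $\nu$ that is equivariant for its stabilizer, and then transport it. By taking products we may assume that $G_{\rm ad}$ is $F$-simple. Frobenius then permutes the components of the diagram transitively. As it acts trivially, only the stabilizer of one component matters. By Shapiro's lemma we may assume that $G_{\rm ad}$ is absolutely simple.

If $\vartheta\ne1$, then $|A|\le2$, and the centralizer of Frobenius is generated by $A$ and Frobenius. Any $\nu$ will do.

Let $\vartheta=1$. The stabilizer of the family is $A\rtimes\Gamma$, where $\Gamma$ fixes $o$ and $\omega$. *It suffices to find a $\Gamma$-fixed flag and a $\Gamma$-fixed element of $\mathcal Q$.*

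Since $\omega$ fixes every flag, $N_0/MZ$ embeds in the dual of $A/\langle\omega\rangle$. So it is cyclic except possibly for split $D_{2k}$, where Step 4 constructs an extension. This leaves type $A$ with $2\omega=0$, split $E_6$, and $D_n$ with $\omega$ trivial or the vector class (after renumbering if $n=4$).

**Step 3: a fixed flag.** We use the list of types in [L95]. In type $A$ only the alcove occurs, and we take its rational vertex determined by $o$. In split $E_6$ the parahoric quotient has type $\emptyset$, $D_4$ or $E_6$, and we take the $\Gamma$-stable face of this type with vertex $o$. For the alcove of split $D_n$ we again take $o$.

In the remaining cases of $D_n$, the face can be chosen pointwise fixed by $\Gamma$. If $G$ is split, we arrange that the nodes moved by $\Gamma$ belong to the diagram of the parahoric quotient. If $G$ is not split, these nodes form one Frobenius orbit.

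**Step 4: a fixed extension.** If $M$ is a torus, take the trivial enhancement. For $E_6$, the set $\mathcal Q$ has one or three elements, so the involution fixes one of them.

Next let $\hat G=SL_{2m}$, with $\omega$ of order two. Then $\phi_0$ is the tensor product of an $m$-dimensional representation of $W_F$ with the standard representation of $SL_2$. Elements of $S^{\rm sc}_{\phi_0}$ have the form $x\otimes1$ with $\det x=\pm1$. The character $x\otimes1\mapsto\det x$ restricts to $\omega$ on $Z$, so it extends $\mathcal E$. It is invariant under the inverse transpose.

Finally consider $D_n$, with $M$ not a torus. The character $\omega$ factors through $SO_{2n}$, so we compute there. The centralizer of $b_0$ in $O_{2n}$ is a product of $O(V_+)$, $O(V_-)$ and general linear groups, where $V_\pm$ are the $\pm1$-eigenspaces. The general linear factors carry cuspidal local systems, so they are $GL_1$. Hence
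$$\pi_0Z_{O_{2n}}(\phi_0)=C_+\times C_-,$$
with $C_\pm$ abelian. The system $\mathcal E$ is a character $\epsilon_+\otimes\epsilon_-$ of the product of their determinant-one subgroups. As $M$ is not a torus, some $k\in C_+\times C_-$ has determinant $-1$.

Let $C$ be the stabilizer of $\mathcal E$ in $\pi_0\{h\in O_{2n}:h\phi_0h^{-1}=\pm\phi_0\}$, where the sign applies to $\phi_0(\mathrm{Fr})$. Either $C=C_+\times C_-$, or this subgroup has index two and the other coset exchanges the factors. Extend $\epsilon_\pm$ to $C_\pm$, symmetrically in the second case. The resulting character extends to $C$.

Its restriction to the determinant-one subgroup of $C$ is an extension of $\mathcal E$ fixed by $k$, hence by the diagram involution. If $n=4$ and $\Gamma$ contains triality, then $\mathcal Q$ has one or four elements. Triality fixes exactly one of them, and so $\Gamma$ fixes it. ∎

The Theorem is proved.

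**Remark 7.** In [S, Proposition 3.4(c)], distinguished isomorphisms are required to preserve a maximal split torus, a minimal parabolic subgroup and a special parahoric subgroup. With that convention the formula fails for the non-quasi-split unramified group $SU_6$, with $\zeta(z)=z^3$.

Indeed, such a lift of $\vartheta$ fixes an apartment pointwise, so it fixes every Iwahori-spherical representation. On parameters, $\vartheta$ acts as $\omega^{-1}\in A$, by Step 2. The formula would therefore force $\omega$ to fix every Iwahori-spherical representation. But $\omega$ exchanges the two ends of the relative diagram $\tilde C_2$. So it moves the character of the Iwahori–Hecke algebra that is $q^3$ at one end and $-1$ at the other two nodes. The convention of §5.1 avoids this problem.
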